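\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\textup{Z}}
\newcommand{\U}{\textup{U}}
\newcommand{\V}{\textup{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}

\title{Norm maps and the abelianization of the unit group of an integral group ring}
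\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. B\"achle, Maheshwary and Margolis proved that the center and the abelianization of $\U(\ZZ G)$ have the same rank whenever the trivial, bicyclic and Bass units generate a subgroup of finite index. We derive this from one computation of a determinant over double cosets. The proof uses no relations between Bass units, no count of conjugacy classes, no $K$-theory and no form of Dirichlet's Unit Theorem. We also recover their bound on the torsion contributed by these units and verify their counterexample of order $16$ without a computer.
\end{abstract}

\maketitle

\section{Introduction}

A scalar matrix of determinant $1$ has finite order. For this reason, a central unit of infinite order in the integral group ring of a finite group $G$ still has infinite order in the abelianization of the unit group. One may ask whether the central units account for the whole rank of the abelianization. Write $V = \V(\ZZ G)$ for the group of units of augmentation $1$, $\Z(V)$ for its center, and $\rank X = \dim_\QQ (\QQ \otimes X)$ for an abelian group $X$. B\"achle, Maheshwary and Margolis \cite{BMM21} put the question as follows.
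\begin{enumerate}
\item[(R1)] Do $V/V'$ and $\Z(V)$ have the same rank?
\end{enumerate}

Jespers, Olteanu, del R\'io and Van Gelder had obtained a positive answer when $\QQ G$ has no exceptional components \cite[Theorem~6.3]{JOdRVG}. The main theorem of \cite{BMM21} generalizes their result, and our purpose is to give a simpler proof of it.

\begin{maintheorem}[{\cite[Theorem~A]{BMM21}}]\label{theo:ranks}
For a finite group $G$, let $\B \leqslant V = \V(\ZZ G)$ be generated by $G$ together with all bicyclic units and all Bass units. If $[V:\B] < \infty$, then $\rank V/V' = \rank \Z(V)$.
\end{maintheorem}

The proof in \cite{BMM21} establishes commutator identities for both kinds of units. It then uses the multiplication rules for Bass units to bound their contribution to $V/V'$, one rational conjugacy class at a time. The total is compared with the formula for $\rank \Z(V)$ given by Dirichlet's Unit Theorem, and the opposite inequality is quoted from a $K$-theoretic result \cite[Proposition~6.1]{BJJKT}. Janssens, Jespers and Schnabel have since settled (R1) for further families of $2$-groups \cite{JJS}, but we know of no other proof of Theorem~\ref{theo:ranks}.

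We need just two facts about the generators of $\B$: a bicyclic unit is a product of two torsion units, and a Bass unit is a unit of $\ZZ C$ for an abelian subgroup $C$ of $G$. Taking determinants over the commutative rings $\ZZ C$ gives endomorphisms of the abelianization. When we filter by the order of $C$, each layer is multiplied by a non-zero scalar under one of these endomorphisms. So a unit of $\B$ with determinant $1$ in every representation has finite order in $V/V'$, and the theorem follows without computing either rank. The only prerequisite is basic representation theory.

The tools are classical. The determinants in question are the transfer maps for $K_1$, and our computation is the double coset formula, followed by the triangularity argument familiar from the induction theorems of Artin and Dress; see \cite{Bas66, Lam68, Oli88} for induction theory of $K_1(\ZZ G)$. What we add is the observation that the transfer to an \emph{abelian} subgroup produces an actual unit of $\ZZ G$. The argument therefore applies to the abelianization of the unit group itself, although this group can have larger rank than $K_1(\ZZ G)$.

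We also prove the companion statement below. Here $\exp X$ is the least common multiple of the orders of the torsion elements of $X$.

\begin{mainproposition}[{\cite[Proposition~B]{BMM21}}]\label{prop:image}
Let $G$ be any finite group, let $\B$ be as above and let $\varphi \colon V \to V/V'$ be the quotient map. Then $\varphi(\B)$ has the same rank as $\Z(V)$, and $\exp \varphi(\B)$ is a divisor of $\exp G$.
\end{mainproposition}

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the whole proof of Theorem~\ref{theo:ranks}. The later sections are supplements, and only they rely on quoted results. Section~\ref{sec:image} proves Proposition~\ref{prop:image}. Section~\ref{sec:16} gives a short proof of the discovery in \cite{BMM21} that (R1) fails for a group of order $16$. Section~\ref{sec:rems} records two extensions.

\section{Preliminaries}\label{sec:prelim}

Put $U = \U(\ZZ G)$. Since $U = \{\pm 1\} \times V$, we have $U' = V'$, and we may replace $V$ by $U$ in (R1). We write the $\QQ$-vector space
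\[ A = \QQ \otimes U/U' \]
additively and denote the class of $u \in U$ by $\overline{u}$. Thus $\overline{u} = 0$ if and only if a positive power of $u$ lies in $U'$. In particular, torsion units have class $0$. Conjugate units $u$ and $u^x = x^{-1}ux$ have the same class.

Representations of $G$ are taken over the field $\QQ^{\mathrm{alg}}$ of algebraic numbers. Let
\[ S = \{ u \in U \mid \det \rho(u) = 1 \text{ for every representation } \rho \text{ of } G \}. \]
This group, often denoted $\SL_1(\ZZ G)$, contains $U'$. The next lemma is well known, cf.\ \cite[Proposition~5.5.1]{JdR16}. We include its proof to keep the argument self-contained.

\begin{lemma}\label{lem:center}
The natural map $\Z(U) \to U/S$ has torsion kernel and torsion cokernel. Hence $\rank U/S = \rank \Z(U)$.
\end{lemma}

\begin{proof}
Let $t$ be a common multiple of the degrees $d_\rho$ of the irreducible representations $\rho$. If $z \in \Z(U) \cap S$, then each $\rho(z)$ is a scalar matrix of determinant $1$, so $z^t = 1$.

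Given $u \in U$, let $y$ be the central element of $\QQ^{\mathrm{alg}}G$ which acts in each irreducible $\rho$ as the scalar $(\det \rho(u))^{t/d_\rho}$. This description is Galois invariant, so $y \in \QQ G$. The scalars and their inverses are algebraic integers, so the ring $R = \ZZ[y,y^{-1}]$ is finitely generated as an additive group. Choose $q \geqslant 1$ with $qR \subseteq \ZZ G$. As $R/qR$ is finite, $y^{\pm m} \in 1 + qR \subseteq \ZZ G$ for some $m \geqslant 1$. Then $y^m \in \Z(U)$ and $u^{tm}y^{-m} \in S$.
\end{proof}

\section{Bicyclic units and Bass units}\label{sec:main}

By Lemma~\ref{lem:center}, it remains to show that $S/U'$ is a torsion group when $\B$ has finite index. For $g \in G$, let $\widetilde{g}$ be the sum of the elements of $\langle g \rangle$.

\subsection{Bicyclic units}
These are the units $1 + (1-h)g\widetilde{h}$ with $g,h \in G$. Multiplying such a unit by $h$ gives a known torsion unit, called a Bovdi unit in \cite{JJT17}.

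\begin{lemma}\label{lem:bicyclic}
If $b = 1 + (1-h)g\widetilde{h}$ and $h$ has order $n$, then $(bh)^n = 1$. Hence $b^n \in U'$ and $\overline{b} = 0$.
\end{lemma}

\begin{proof}
The element $x = b-1$ satisfies $xh = x$ and $x^2 = \widetilde{h}x = 0$. Therefore
\[ (bh)^n = (h+x)^n = h^n + (1 + h + \dots + h^{n-1})x = 1. \qedhere \]
\end{proof}

By symmetry, the conclusion also holds for the units $1 + \widetilde{h}g(1-h)$, so these may be included in $\B$ too.

\subsection{Bass units}
These are the units
\[ u_{k,m}(g) = (1 + g + \dots + g^{k-1})^m + \frac{1-k^m}{n}\,\widetilde{g} \]
of $\ZZ\langle g \rangle$, where $g \in G$ has order $n$ and $k, m$ are positive integers with $k^m \equiv 1 \bmod n$. The formula plays no role in this section, because we treat all units of all abelian subgroups at once. Let $A_n$ be the subspace of $A$ spanned by the classes of the elements of $\U(\ZZ D)$, where $D$ runs through the abelian subgroups of $G$ of order at most $n$. Then
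\[ 0 = A_0 \subseteq A_1 \subseteq \dots \subseteq A_{|G|} \subseteq A. \]

\begin{proposition}\label{prop:key}
If $v \in S$ and $\overline{v} \in A_{|G|}$, then $\overline{v} = 0$.
\end{proposition}

\begin{proof}
For an abelian subgroup $C$ of $G$ and $u \in U$, let $N_C(u) \in \U(\ZZ C)$ be the determinant of left multiplication by $u$ on the free right $\ZZ C$-module $\ZZ G$. For each linear character $\psi$ of $C$, the number $\psi(N_C(u))$ is the determinant of $u$ in the representation induced from $\psi$. As $v \in S$, it follows that $N_C(v) = 1$.

Each $N_C$ is a homomorphism from $U$ to $U$. So for $n \geqslant 1$ there is a linear map
\[ \tau_n \colon A \to A, \qquad \overline{u} \mapsto \sum_{C} \overline{N_C(u)}, \]
where $C$ runs through the abelian subgroups of order $n$, and $\tau_n(\overline{v}) = 0$. We claim that
\begin{equation}\label{eq:scalar}
\tau_n(a) \equiv \frac{|G|}{n}\, a \pmod{A_{n-1}} \qquad \text{for all } a \in A_n.
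\end{equation}
Given the claim, $\overline{v} \in A_n$ implies $\overline{v} \in A_{n-1}$. Hence $\overline{v} \in A_0 = 0$, as required.

It suffices to check \eqref{eq:scalar} for $a = \overline{u}$, where $u \in \U(\ZZ D)$ and $D$ is abelian of order at most $n$. Left multiplication by $u$ respects the decomposition $\ZZ G = \bigoplus \ZZ[DxC]$ into double cosets, so $N_C(u)$ is the product of the determinants on these summands. The summand $\ZZ[DxC]$ has a $\ZZ C$-basis of the form $d_1x, \dots, d_rx$ with $d_i \in D$. If $d \cdot d_ix = d_jx \cdot c$ with $d \in D$ and $c \in C$, then $c = (d_j^{-1}dd_i)^x \in D^x \cap C$. Thus the matrices of $u$ and $u^{-1}$ on this summand have entries in $\ZZ[D^x \cap C]$, and the determinant of $u$ is a unit of that ring. Its class lies in $A_{n-1}$ unless $C = D^x$.

If $|D| < n$, this exception does not occur, and both sides of \eqref{eq:scalar} lie in $A_{n-1}$. If $|D| = n$, then as $C$ varies it occurs exactly once for each of the $|G|/n$ cosets $Dx$. The corresponding summand is $\ZZ[Dx] = x\ZZ C$, on which $u$ has determinant $u^x$, of class $\overline{u}$. This proves \eqref{eq:scalar}.
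\end{proof}

\subsection{Finite index subgroups}
Trivial and bicyclic units have class $0$, and the classes of the Bass units lie in $A_{|G|}$. Hence
\begin{equation}\label{eq:B}
\overline{u} \in A_{|G|} \qquad \text{for all } u \in \B.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:ranks}]
Every unit has a positive power in $\B$, so $A = A_{|G|}$ by \eqref{eq:B}. By Proposition~\ref{prop:key}, the group $S/U'$ is torsion. Lemma~\ref{lem:center} now gives $\rank U/U' = \rank U/S = \rank \Z(U)$.
\end{proof}

\section{The image of $\B$ for arbitrary groups}\label{sec:image}

Two elements $g,h \in G$ lie in the same \emph{$\RR$-class} if $h$ is conjugate to $g$ or $g^{-1}$, and in the same \emph{$\QQ$-class} if $\langle h \rangle$ is conjugate to $\langle g \rangle$. Let $n_\RR$ and $n_\QQ$ be the numbers of these classes. For Proposition~\ref{prop:image} we quote two classical results, both of which are also used in \cite{BMM21}.
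\begin{enumerate}
\item[(a)] The images of the Bass units generate a subgroup of finite index in $K_1(\ZZ G)$; see \cite{Bas66} or \cite[Corollary~11.1.3]{JdR16}.
\item[(b)] $\rank \Z(V) = n_\RR - n_\QQ$; see \cite[Proposition~2.1]{BBM20}.
\end{enumerate}

Put $e = \exp G$, let $T = \{a \in V/V' \mid a^e = 1\}$ and let $M = (V/V')/T$. The argument in \cite{BMM21} bounds the order of the image of a single Bass unit when that order is finite. We must also allow for torsion elements which are products of images of infinite order. For this we pass to Hoechsmann's constructible units \cite{Hoe92}, which appear as $\theta(I^2)$ below.

\begin{lemma}\label{lem:generators}
Suppose that the $\QQ$-class of $g$ consists of $r$ $\RR$-classes. Then the subgroup of $M$ generated by the images of all $u_{k,m}(g^j)$ with $\langle g^j \rangle = \langle g \rangle$ can be generated by $r-1$ elements.
\end{lemma}

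\begin{proof}
Let $n$ be the order of $g$ and $\Gamma = \U(\ZZ/n\ZZ)$. Write $[k]$ for the basis elements of $\ZZ\Gamma$ and $I$ for its augmentation ideal, and recall that $k \mapsto [k]-1$ induces an isomorphism $\Gamma \cong I/I^2$. Define a homomorphism from the additive group of $\ZZ\Gamma$ to $\U(\QQ\langle g \rangle)$ by
\[ \theta([k]) = 1 - g^k + \widetilde{g}/n. \]
Then $\theta([j]y)$ is obtained from $\theta(y)$ by substituting $g^j$ for $g$. Let $k,k',l$ be positive integers prime to $n$ with $kk' \equiv k^m \equiv 1 \bmod n$. Evaluating at the characters of $\langle g \rangle$ shows that
\begin{align}
\theta\big(m([k]-1)\big) &= u_{k,m}(g), \label{eq:bass}\\
\theta\big(([k]-1)([l]-1)\big) &= \Big(\sum_{i=0}^{k-1} g^{li}\Big)\Big(\sum_{i=0}^{k'-1} g^{ki}\Big) + \frac{1-kk'}{n}\,\widetilde{g}, \label{eq:hoechsmann}\\
\theta\big(([-1]-1)([l]-1)\big) &= g^{1-l}. \label{eq:minus}
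\end{align}
As $-([k]-1) = [k]([k']-1)$, every element of $I^2$ is a sum of terms $[j]([k]-1)([l]-1)$. By \eqref{eq:hoechsmann}, the group $\theta(I^2)$ is therefore contained in $\ZZ G$, and hence in $V$. It contains the Bass units in the statement, by \eqref{eq:bass} and because $m([k]-1) \in I^2$.

Let $L \leqslant \Gamma$ be generated by $-1$ and those $k$ for which $g^k$ is conjugate to $g$, so that $[\Gamma:L] = r$. Put $J = \sum_{k \in L} ([k]-1)I$. We claim that $\varphi(\theta(J)) \subseteq T$. Since $[kl]-1 = ([k]-1)[l] + ([l]-1)$, it suffices to consider $w = \theta(([k]-1)y)$ with $y \in I$ and $k$ one of the given generators of $L$. If $k = -1$, then $w \in G$ by \eqref{eq:minus}. If $g^k = g^h$ with $h \in G$, then $[k]^e = 1$, so
\[ w\, w^h \cdots w^{h^{e-1}} = \theta\big(([k]^e-1)y\big) = 1. \]
In both cases $\varphi(w)^e = 1$, as claimed. Thus the image of $\theta(I^2)$ in $M$ is a quotient of $I^2/J$.

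The map $k \mapsto [k]-1+J$ is a homomorphism on $L$. So every element of the kernel $\sum_{k \in L}([k]-1)\ZZ\Gamma$ of $\ZZ\Gamma \to \ZZ[\Gamma/L]$ is congruent modulo $J$ to $[l]-1$ for some $l \in L$. If the element lies in $I^2$, then $l = 1$. Hence $I^2/J$ embeds in the augmentation ideal of $\ZZ[\Gamma/L]$, which is isomorphic to $\ZZ^{r-1}$. The group in the statement is thus a subquotient of $\ZZ^{r-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:image}]
By \eqref{eq:B} and Proposition~\ref{prop:key}, the surjection $\varphi(\B) \to \B S/S$ has torsion kernel. The maps $u \mapsto \det \rho(u)$ factor through $K_1(\ZZ G)$, so $\B S$ has finite index in $U$ by (a). Lemma~\ref{lem:center} gives $\rank \varphi(\B) = \rank \Z(V)$.

By (b), the image of $\B$ in $M$ therefore has rank $n_\RR - n_\QQ$. Trivial and bicyclic units vanish in $M$, the latter by Lemma~\ref{lem:bicyclic}, and conjugate units have the same image. Applying Lemma~\ref{lem:generators} to one element of each $\QQ$-class, we see that the image of $\B$ is generated by $n_\RR - n_\QQ$ elements. So it is free abelian, and every torsion element of $\varphi(\B)$ lies in $T$.
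\end{proof}

\section{A group of order 16}\label{sec:16}

The hypothesis of Theorem~\ref{theo:ranks} cannot be omitted. This is shown in \cite[Section~5]{BMM21} by extending, with the help of \textsf{GAP}, a presentation on $18$ generators due to Pita, del R\'io and Ruiz \cite{PdRR05}. For the same group it is enough to inspect one cusp.

We use a standard argument which goes back to Serre \cite[\S 3]{Ser70}. Let $\Lambda$ have finite index in $\PGL_2(\ZZ[i])$. It acts on hyperbolic $3$-space with finite stabilizers, and the underlying space of the quotient is the interior of a compact orientable $3$-manifold $X$. The boundary components of $X$ correspond to the $\Lambda$-orbits of lines in $\QQ(i)^2$; see \cite[Chapters~2 and 7]{EGM98} for this geometry. If the stabilizer of a line consists of unipotent elements, then it is a lattice of translations, and the corresponding component is a torus. In that case Poincar\'e--Lefschetz duality gives
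\begin{equation}\label{eq:cusp}
\rank \Lambda/\Lambda' = \dim H_1(X,\QQ) \geqslant \tfrac12 \dim H_1(\partial X,\QQ) \geqslant 1.
\end{equation}

\begin{example}
Let $G = \langle a,b \mid a^8 = b^2 = 1,\ a^b = a^5 \rangle$. We show that $\Z(V)$ is finite and $V/V'$ is infinite. We have $\QQ G \cong \QQ^4 \times \QQ(i)^2 \times \operatorname{M}_2(\QQ(i))$, the last projection being given by
\[ \rho(a) = \begin{pmatrix} 0 & i \\ 1 & 0 \end{pmatrix}, \qquad \rho(b) = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}. \]
As $\ZZ$ and $\ZZ[i]$ have finitely many units, $\Z(V)$ is finite. The unit groups of any two orders in $\QQ G$ are commensurable \cite[Lemma~4.6.9]{JdR16}, so the image $\Lambda$ of $V$ in $\PGL_2(\ZZ[i])$ has finite index.

Let $v \in V$ and suppose that $\rho(v) = \left(\begin{smallmatrix} p & q \\ r & s \end{smallmatrix}\right)$ stabilizes the line through $\left(\begin{smallmatrix} 1 \\ 1 \end{smallmatrix}\right)$, that is, $p+q = r+s$. Its eigenvalues $p+q$ and $s-q$ are units of $\ZZ[i]$ with difference $q+r$. In particular, $|q+r| \leqslant 2$.

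The integral group ring of $G/\langle a^4 \rangle \cong C_4 \times C_2$ has only trivial units \cite{Hig40}. So $v = g + (1-a^4)x$ with $g \in G$ and $x \in \ZZ G$, and $\rho(v) = \rho(g) + 2\rho(x)$. Up to a power of $i$, each matrix in $\rho(G)$ is $\left(\begin{smallmatrix} 1 & 0 \\ 0 & \pm 1 \end{smallmatrix}\right)$ or $\left(\begin{smallmatrix} 0 & \pm i \\ 1 & 0 \end{smallmatrix}\right)$. The row sums of the second kind are not congruent modulo $2$, so $\rho(g)$ is diagonal. For both kinds, and hence for $\rho(x)$, the sum of the off-diagonal entries is divisible by $1+i$. Thus $2(1+i)$ divides $q+r$, which forces $q+r = 0$. The eigenvalues of $\rho(v)$ are therefore equal, and its image in $\Lambda$ is unipotent. By \eqref{eq:cusp}, the quotient $\Lambda/\Lambda'$ of $V/V'$ is infinite.
\end{example}

\section{Remarks}\label{sec:rems}

\begin{remark}
The hypothesis of Theorem~\ref{theo:ranks} was used only to obtain $A = A_{|G|}$. So the same proof answers (R1) positively whenever the torsion units and the groups $\U(\ZZ C)$, for $C \leqslant G$ abelian, generate a subgroup whose image in $U/U'$ has finite index.
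\end{remark}

\begin{remark}
Let $\mathcal{O}$ be the ring of integers of a number field $K$. The proofs of Lemma~\ref{lem:center} and Proposition~\ref{prop:key} apply to $\mathcal{O}G$, with Galois invariance taken over $K$. Hence the center and the abelianization of $\U(\mathcal{O}G)$ have the same rank if the torsion units and the groups $\U(\mathcal{O}C)$, for $C \leqslant G$ abelian, generate a subgroup of finite index.
\end{remark}

\end{document}
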